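\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{coromain}[theomain]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\opL}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ent}{\operatorname{h}_{\cX}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Rot}{\operatorname{Rot}}

\title{Linearizing the calculus of\\ thermodynamical formalism}
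\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a map whose transfer operators have a spectral gap on a Banach
algebra of potentials. Giulietti, Kloeckner, Lopes and Marcon showed that the
normalized potentials form an analytic submanifold, that the eigendata and
the Gibbs measure are analytic in the potential, and that the derivative of
the Gibbs map is the variance metric.

We give a short proof of these results under the same hypotheses. It rests on
an explicit change of variable that turns the logarithm of the leading
eigenvalue into a linear form, so that the derivatives can be read from the
series of $\log(1+u)$. We also give short proofs of their theorems on
Wasserstein roughness and on equilibrium states.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the central result of
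Giulietti, Kloeckner, Lopes and Marcon \cite{GKLM}, the description of how a
Gibbs measure varies with its potential (statements
\ref{t:N}--\ref{t:metric} below). We prove their other three main theorems as
well. The statements and their letters are those of \cite{GKLM}; our
contribution is in the proofs:
\begin{itemize}
\item the normalized potentials are flattened by an explicit global chart,
  with no use of the implicit function theorem;
\item analyticity and all the derivative formulas come from one identity,
  \eqref{e:main} below, with no perturbation theory of operators and no
  differentiation of the eigenvalue equation;
\item Wasserstein roughness comes from a bound on Fourier coefficients, with
  no use of the differential structure of the Wasserstein space.
\end{itemize}

\subsection{Normalized potentials and eigendata}

Let $T$ be a finite-to-one self-map of a compact metric space $\Omega$ and
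$\cX$ a Banach algebra of functions on $\Omega$. We write $m(f)$ for
$\int f\,\dd m$. For each potential $A\in\cX$, the transfer operator
\[\opL_Af(x)=\sum_{Ty=x}e^{A(y)}f(y)\]
is assumed to have a leading eigenvalue $\lambda_A$, with eigenfunction $h_A$,
eigenprobability $\nu_A$ and a spectral gap. These are hypotheses (H1)--(H4)
of Section \ref{s:hyp}, which stand throughout. Scaling $h_A$ so that
$\nu_A(h_A)=1$, we get the Gibbs measure $\mu_A=h_A\nu_A$. Set
\[\cN=\{A\in\cX \mid \opL_A1=1\},\qquad
  \cC=\{c+g\circ T-g \mid c\in\R,\ g\in\cX\},\]
\[P(A)=\log\lambda_A,\qquad N(A)=A+\log h_A-\log h_A\circ T-P(A).\]
The elements of $\cN$ are called \emph{normalized}, and $N(A)$ is the only one
in $A+\cC$.

\begin{theomain}\label{t:N}
$\cN$ is an analytic submanifold of $\cX$. At each $A\in\cN$ one has
$T_A\cN=\ker\opL_A$, and $\cX=\ker\opL_A\oplus\cC$ topologically.
\end{theomain}

For any $A\in\cX$, let $\pi_A$ be the projection onto $\ker\opL_{N(A)}$ along
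$\cC$.

\begin{coromain}\label{t:analytic}
The maps $N$, $\Lambda:A\mapsto\lambda_A$, $H:A\mapsto h_A\in\cX$ and
$G:A\mapsto\mu_A\in\cX^*$ are analytic. Moreover $DN_A=\pi_A$ and
$DP_A=\mu_A$ for all $A\in\cX$.
\end{coromain}

\subsection{The Gibbs map and the variance metric}

Put $\varphi_A=\varphi-\mu_A(\varphi)$. The inverse appearing below is taken
on $\ker\mu_A$.

\begin{theomain}\label{t:DG}
For all $A,\varphi,\zeta\in\cX$,
\[DG_A(\zeta)(\varphi)=\frac{\dd}{\dd t}\Big|_{t=0}\mu_{A+t\zeta}(\varphi)
 =\int(I-\opL_{N(A)})^{-1}(\varphi_A)\cdot DN_A(\zeta)\,\dd\mu_A.\]
\end{theomain}

\begin{theomain}\label{t:metric}
Assume also \textup{(H5)}. The symmetric form
$\langle\cdot,\cdot\rangle_A:=D^2P_A$ is analytic in $A$ and positive
semi-definite, with kernel $\cC$. It satisfies
\[\langle\zeta,\eta\rangle_A=\frac{\dd}{\dd t}\Big|_{t=0}\mu_{A+t\zeta}(\eta),
\qquad
\langle\zeta,\zeta\rangle_A=\lim_{n\to\infty}\frac1n\int
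 \Big(\sum_{i=0}^{n-1}\zeta_A\circ T^i\Big)^2\dd\mu_A,\]
and $\langle\zeta,\eta\rangle_A=\mu_A(\zeta\eta)$ if $A\in\cN$ and
$\zeta,\eta\in T_A\cN$. It induces weak Riemannian metrics on $\cN$ and on
$\cQ=\cX/\cC$, which correspond under the quotient map.
\end{theomain}

\subsection{The method and its predecessors}

The classical approach applies analytic perturbation theory to $\opL_A$ and
then differentiates the eigenvalue equation twice; see \cite{PP}, or
\cite{LV,Thi} for recent accounts. The shortest version we know is that of
Rosenbloom \cite{Ros} and Kloeckner \cite{Klo}, where the implicit function
theorem replaces contour integrals. It yields an analytic branch of
eigenpairs. One must still identify this branch with the leading one, compute
the derivatives, and treat $\cN$ separately. In \cite{GKLM}, the submersion
theorem gives the manifold, the inverse function theorem gives the map $N$,
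and an iterated perturbation estimate gives $DG$.

Instead of computing the eigendata of a given perturbation of $A$, we choose
the perturbation so that its eigendata are known. The result is the exact
identity
\begin{equation}\label{e:main}
P\big(A+\zeta-\pi_A\zeta+\log(1+\pi_A\zeta)\big)=P(A)+\mu_A(\zeta),
\end{equation}
together with similar ones for $N$ and $H$. The argument of $P$ is
$A+\zeta-\frac12(\pi_A\zeta)^2+\cdots$. Inverting this series shows at once
that $P$ is analytic, that its derivative is $\mu_A$, and that its Hessian is
$\mu_A((\pi_A\zeta)^2)$. This inversion is the only outside theorem needed for
statements \ref{t:N}--\ref{t:metric}.

The two ingredients are old. The splitting $\ker\opL_A\oplus\cC$ is Gordin's
martingale--coboundary decomposition \cite{Gor}, also used in
\cite[Section 3]{GKLM}. That normalization is an affine condition on $e^A$ is
the definition of Keane's $g$-functions \cite{Kea}, and
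\cite[Section 8]{GKLM} uses it as a chart for $2\times2$ stochastic matrices.
Deducing the analyticity of $G$ from $G=DP$ is also done in \cite{GKLM}. We
have not found the combination \eqref{e:main} in the literature.

\subsection{Optimal transportation}

Let $W_2$ be the quadratic Wasserstein distance. A path $(m_t)$ of
probability measures is \emph{absolutely continuous} if there is $w\in L^1$
with $W_2(m_s,m_t)\le\int_s^tw$ for all $s<t$.

\begin{theomain}\label{t:rough}
Let $T(x)=dx$ on $\R/\mathbb{Z}$ with $d\ge2$, and let $\cX$ be the space of
$\alpha$-H\"older functions, $0<\alpha\le1$. If $(A_t)$ is a $C^1$ path in
$\cX$ and $(\mu_{A_t})$ is absolutely continuous, then $(\mu_{A_t})$ is
constant.
\end{theomain}

As in \cite{GKLM}, we play Theorem \ref{t:DG} against the singularity of Gibbs
measures. Fourier series replace the approximation lemma of that paper, and
the Rademacher theorem of \cite{AGS} is no longer needed.

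\subsection{Equilibrium states}

Let $\cP_T$ be the set of $T$-invariant probability measures. For
$m\in\cP_T$ and $B\in\cX$ define
\[\ent(m)=\inf_{A\in\cX}\big(P(A)-m(A)\big),\qquad F_B(m)=\ent(m)+m(B).\]
Given $\Phi=(\varphi_1,\dots,\varphi_K)\in\cX^K$, set
$\rv(m)=(m(\varphi_k))_k$ and $\Rot(\Phi)=\rv(\cP_T)$, and write
$a\cdot\Phi=\sum a_k\varphi_k$. The last two results assume (H1)--(H6).

\begin{theomain}\label{t:pressure}
The maximum of $F_B$ on $\cP_T$ is $\log\lambda_B$, and it is attained only at
$\mu_B$.
\end{theomain}

\begin{theomain}\label{t:constraints}
If $0$ is interior to $\Rot(\Phi)$, then for each $B\in\cX$ there is exactly
one $a\in\R^K$ with $\rv(\mu_{B+a\cdot\Phi})=0$. The measure
$\mu_{B+a\cdot\Phi}$ is the only maximizer of $F_B$ on
$\{m\in\cP_T\mid\rv(m)=0\}$.
\end{theomain}

Theorem \ref{t:pressure} is proved by convexity, as in \cite{GKLM}. For
Theorem \ref{t:constraints} we replace their global inversion theorem by the
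minimization argument familiar from exponential families \cite{BN}.

\section{Notation and preliminaries}

\subsection{Hypotheses}\label{s:hyp}

The following are the assumptions of \cite{GKLM}.
\begin{description}
\item[(H1)] $\cX$ is a real Banach algebra of bounded Borel functions
  containing the constants. Its norm $\norm{\cdot}$ dominates a positive
  multiple of $\norm{\cdot}_\infty$, and $\log f\in\cX$ whenever $f\in\cX$ and
  $\inf f>0$.
\item[(H2)] $f\mapsto f\circ T$ and $\opL_0$ are bounded operators on $\cX$.
\item[(H3)] For each $A\in\cX$ there are $\lambda_A>0$, $h_A\in\cX$ with
  $\inf h_A>0$, and a probability measure $\nu_A$, such that
  $\opL_Ah_A=\lambda_Ah_A$ and $\nu_A(\opL_Af)=\lambda_A\nu_A(f)$ for all
  $f\in\cX$.
\item[(H4)] For each $A\in\cX$ there are $C>0$ and $\theta\in(0,1)$ such that
  $\norm{\opL_A^nf}\le C\lambda_A^n\theta^n\norm f$ for all $n$ and all
  $f\in\ker\nu_A$.
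\item[(H5)] If $f\in\cX$ is non-negative and $\mu_A(f)=0$ for some $A$, then
  $f=0$.
\item[(H6)] Every continuous function is a uniform limit of elements of $\cX$.
\end{description}
Preimages may be counted with multiplicities; this changes nothing below.

\subsection{Normalization}

The definition of the transfer operator gives
\begin{equation}\label{e:pull}
\opL_A(f\cdot g\circ T)=g\,\opL_Af.
\end{equation}
In particular $\opL_{N(A)}1=\opL_Ah_A/(\lambda_Ah_A)=1$, so that
\begin{equation}\label{e:A}
A=N(A)+P(A)+\log h_A\circ T-\log h_A\quad\text{with }N(A)\in\cN.
\end{equation}
Conversely, any expression of this form reveals the eigendata. This is
classical.

\begin{lemm}\label{l:read}
Let $A=B+c+g\circ T-g$ with $B\in\cN$, $c\in\R$ and $g\in\cX$. Then $P(A)=c$,
$h_A$ is proportional to $e^g$, $N(A)=B$, and $\mu_A=\mu_B$ on $\cX$.
\end{lemm}

\begin{proof}
By \eqref{e:pull}, $\opL_A(e^gf)=e^{c+g}\opL_Bf$. Taking $f=1$ and integrating
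against $\nu_A$ gives $\lambda_A=e^c$. By (H4),
$\lambda_A^{-n}\opL_A^nf\to\nu_A(f)h_A$ for every $f\in\cX$. With $f=e^g$ this
shows that $e^g$ is proportional to $h_A$, whence $N(A)=B$. Finally
$\opL_B^nf=\lambda_A^{-n}\opL_A^n(h_Af)/h_A\to\mu_A(f)$, and the left-hand
side depends only on $B$.
\end{proof}

\emph{Whenever a potential $A$ is fixed, we write $\opL=\opL_{N(A)}$ and
$\mu=\mu_A$.} By the lemma, $N(A)$ has eigenvalue $1$, eigenfunction $1$ and
eigenform $\mu$. Hence (H3), (H4) and \eqref{e:pull} give, for some $C>0$ and
$\theta\in(0,1)$,
\begin{equation}\label{e:basic}
\mu(\opL f)=\mu(f),\qquad \mu(f\cdot g\circ T)=\mu(g\,\opL f),\qquad
\norm{\opL^nf_A}\le C\theta^n\norm f.
\end{equation}
Thus $\mu(g\circ T)=\mu(g)$, and $\ker\opL$ is orthogonal in $L^2(\mu)$ to all
functions $g\circ T$ with $g\in\cX$, including the constants.

\subsection{Analytic maps}

As in \cite{GKLM}, a map between Banach spaces is \emph{analytic} if it is
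locally the sum of a series $\sum a_k(\zeta,\dots,\zeta)$, where the $a_k$ are
continuous symmetric $k$-linear maps and $\sum\norm{a_k}r^k<\infty$ for some
$r>0$. Compositions and derivatives of analytic maps are analytic. The
exponential is analytic on $\cX$. The logarithm is analytic on the open set
$\{f \mid \inf f>0\}$, because $1/f=e^{-\log f}\in\cX$ and
$\log(f+\eta)=\log f+\log(1+\eta/f)$.

We use the inverse function theorem \cite{Whi} once, in its basic form:
\emph{if $\Psi$ is an $\cX$-valued analytic map defined near $0\in\cX$ and
$D\Psi_0=I$, then $\Psi$ restricts to a bijection between neighborhoods of $0$
and $\Psi(0)$, with analytic inverse.}

\section{Linearizing the eigendata}

Fix $A\in\cX$. By \eqref{e:basic}, the following formulas define bounded
operators on $\cX$:
\[R\zeta=\sum_{n\ge0}\opL^n\zeta_A=(I-\opL)^{-1}\zeta_A,\qquad
  \gamma\zeta=\opL R\zeta,\qquad
  \pi\zeta=R\zeta-(\gamma\zeta)\circ T.\]
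Since $R\zeta-\gamma\zeta=\zeta_A$, we have
\begin{equation}\label{e:split}
\zeta=\pi\zeta+\mu(\zeta)+(\gamma\zeta)\circ T-\gamma\zeta.
\end{equation}

\begin{lemm}\label{l:split}
$\cX=\ker\opL\oplus\cC$ topologically, and $\pi$ is the projection $\pi_A$.
\end{lemm}

\begin{proof}
By \eqref{e:pull}, $\opL\pi\zeta=\opL R\zeta-\gamma\zeta=0$, and by
\eqref{e:split}, $\zeta-\pi\zeta\in\cC$. If $\opL\zeta=0$, then $\mu(\zeta)=0$
and $\gamma\zeta=0$, so $\pi\zeta=\zeta$. If $\zeta=c+g\circ T-g$, where we
may assume $\mu(g)=0$, then $\mu(\zeta)=c$ and $\opL\zeta_A=g-\opL g$. The
series for $\gamma\zeta$ telescopes to $g$, so $\pi\zeta=0$ by
\eqref{e:split}. Thus $\pi$ is a bounded projection with image $\ker\opL$ and
kernel $\cC$.
\end{proof}

Let $\cO$ be the open set $\{u\in\cX\mid\inf u>-1\}$. The key observation is
that
\begin{equation}\label{e:key}
\opL_{N(A)+\log(1+u)}1=\opL(1+u)=1+\opL u\qquad(u\in\cO).
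\end{equation}

\begin{proof}[Proof of Theorem \ref{t:N}]
Let $A\in\cN$. The map $u\mapsto A+\log(1+u)$ is an analytic diffeomorphism
from $\cO$ onto $\cX$, with inverse $B\mapsto e^{B-A}-1$ and with derivative
$I$ at $0$. By \eqref{e:key} it sends $\cO\cap\ker\opL_A$ exactly onto $\cN$.
Lemma \ref{l:split} provides the complement.
\end{proof}

\begin{rema}
For $A\in\cN$, the operator $f\mapsto f-(\opL_Af)\circ T$ is also a bounded
projection onto $\ker\opL_A$. So $\cN$ is an analytic submanifold under (H1)
and (H2) alone. The spectral gap serves only to make $\cC$ a complement.
\end{rema}

We return to an arbitrary $A\in\cX$ and extend this chart in the direction of
$\cC$.

\begin{prop}\label{p:chart}
For $\zeta\in\cX$ with $\pi\zeta\in\cO$, let
$\Psi(\zeta)=A+\zeta-\pi\zeta+\log(1+\pi\zeta)$. Then
\[P(\Psi(\zeta))=P(A)+\mu(\zeta),\qquad N(\Psi(\zeta))=N(A)+\log(1+\pi\zeta),\]
and $h_{\Psi(\zeta)}$ is proportional to $h_Ae^{\gamma\zeta}$.
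\end{prop}

\begin{proof}
By \eqref{e:A} and \eqref{e:split}, $\Psi(\zeta)=B+c+g\circ T-g$ with
\[B=N(A)+\log(1+\pi\zeta),\qquad c=P(A)+\mu(\zeta),\qquad
  g=\log h_A+\gamma\zeta.\]
By \eqref{e:key}, $B$ is normalized. Apply Lemma \ref{l:read}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t:analytic}]
The map $\Psi$ is analytic near $0$, and
$\Psi(\zeta)=A+\zeta-\frac12(\pi\zeta)^2+O(\norm\zeta^3)$. It therefore has an
analytic local inverse, with expansion
\[\Psi^{-1}(A+\eta)=\eta+\tfrac12(\pi\eta)^2+O(\norm\eta^3).\]
Substituting this in Proposition \ref{p:chart}, we find that $N$ and $P$ are
analytic near $A$, that $N(A+\eta)=N(A)+\pi\eta+O(\norm\eta^2)$, and that
\begin{equation}\label{e:taylor}
P(A+\eta)=P(A)+\mu(\eta)+\tfrac12\,\mu\big((\pi\eta)^2\big)+O(\norm\eta^3).
\end{equation}
Hence $DN_A=\pi_A$ and $DP_A=\mu_A$. As $A$ is arbitrary, $N$, $\Lambda=e^P$
and $G=DP$ are analytic on $\cX$.

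For $B$ near $A$, the function $k_B=h_A\exp(\gamma\Psi^{-1}(B))$ is analytic
in $B$ and proportional to $h_B$. Since $\mu_B(1/h_B)=1$, we have
$h_B=\mu_B(1/k_B)\,k_B$, so $H$ is analytic.\footnote{In \cite{GKLM} the
eigenfunction is also scaled by asking that its logarithm have zero mean for a
fixed measure $\mu_{A_0}$. This gives $e^{-\mu_{A_0}(\log k_B)}k_B$, which is
analytic too.}
\end{proof}

\section{The derivative of the Gibbs map and the metric}

Polarizing the quadratic term of \eqref{e:taylor} and using $G=DP$ gives
\begin{equation}\label{e:hess}
DG_A(\zeta)(\varphi)=D^2P_A(\zeta,\varphi)=\mu(\pi\zeta\cdot\pi\varphi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:DG}]
We have $\pi\varphi=R\varphi-(\gamma\varphi)\circ T$, and the second term is
orthogonal to $\pi\zeta\in\ker\opL$. So \eqref{e:hess} equals
$\mu(R\varphi\cdot\pi\zeta)$, which is the stated formula.
\end{proof}

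Since $G$ is analytic with values in $\cX^*$, we also get the uniform version
proved in \cite[Section 4]{GKLM}: as $\zeta\to0$,
\[\mu_{A+\zeta}(\varphi)-\mu_A(\varphi)
 =\mu(R\varphi\cdot\pi\zeta)+O(\norm\varphi\norm\zeta^2).\]

\begin{proof}[Proof of Theorem \ref{t:metric}]
The form $D^2P_A$ is analytic in $A$ because $P$ is. Formula \eqref{e:hess}
identifies it with the derivative of $G$, shows that it is positive
semi-definite, and reduces to $\mu(\zeta\eta)$ on $\ker\opL$. By (H5),
$\mu((\pi\zeta)^2)$ vanishes only if $\pi\zeta=0$, so the kernel is $\cC$.

For the variance, put $u=\pi\zeta$. By \eqref{e:split},
\[\sum_{i<n}\zeta_A\circ T^i
  =\sum_{i<n}u\circ T^i+(\gamma\zeta)\circ T^n-\gamma\zeta.\]
The functions $u\circ T^i$ are pairwise orthogonal, since
$\mu(u\circ T^i\cdot u\circ T^j)=\mu(u\cdot u\circ T^{j-i})=0$ for $i<j$. The
last two terms are bounded independently of $n$. The left-hand side thus has
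$L^2(\mu)$ norm $\sqrt{n\mu(u^2)}+O(1)$, which gives the limit.

Finally, $T_A\cN\cap\cC=\{0\}$, so the restriction of the form to the analytic
submanifold $\cN$ is an analytic field of continuous positive definite forms,
that is, a weak Riemannian metric. By Lemma \ref{l:read} and \eqref{e:hess},
$\langle\zeta,\eta\rangle_A$ depends only on the classes of $A,\zeta,\eta$
modulo $\cC$. It therefore descends to a positive definite form on $\cQ$,
which corresponds to the previous one under the quotient map. This form is
analytic, as one sees by identifying $\cQ$ with a fixed closed complement of
$\cC$.
\end{proof}

\section{The Wasserstein speed of Gibbs measures}

In this section $T$ and $\cX$ are as in Theorem \ref{t:rough}. Hypotheses
(H1), (H2) and (H6) are elementary, while (H3) and (H4) are the
Ruelle--Perron--Frobenius theorem \cite{Bal}. As for (H5), if $f\ge0$ is
continuous and non-zero, then $\opL^nf>0$ everywhere for large $n$, so
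$\mu(f)=\mu(\opL^nf)>0$.

\begin{prop}\label{p:speed}
Let $(A_t)$ be a path in $\cX$ with $A_0=A$ and with derivative
$\zeta\notin\cC$ at $t=0$. If $\mu_A$ is not the Lebesgue measure, then
$W_2(\mu_{A_t},\mu_A)/|t|\to\infty$ as $t\to0$.
\end{prop}

\begin{proof}
Let $\ell(\varphi)=\langle\varphi,\zeta\rangle_A$, the derivative of
$\mu_{A_t}(\varphi)$ at $0$. By Theorem \ref{t:DG},
$\ell(\varphi)=\sum_n\mu(\opL^n\varphi_A\cdot\pi\zeta)$. Since $\opL$ does not
increase the uniform norm, \eqref{e:basic} gives a constant $C'$ such that
\begin{equation}\label{e:ell}
|\ell(\varphi)|\le C'\sum_{n\ge0}
 \min\big(\norm\varphi_\infty,\ \theta^n\norm\varphi\big)\qquad(\varphi\in\cX).
\end{equation}

Suppose that $W_2(\mu_{A_t},\mu)\le M|t|$ along a sequence of non-zero $t$
tending to $0$. For smooth $\varphi$, integrate Taylor's formula against an
optimal coupling and apply the Cauchy--Schwarz inequality. Along the sequence
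this gives
\[|\mu_{A_t}(\varphi)-\mu(\varphi)|
 \le M|t|\,\norm{\varphi'}_{L^2(\mu)}+\tfrac12M^2t^2\norm{\varphi''}_\infty,\]
hence $|\ell(\varphi)|\le M\norm{\varphi'}_{L^2(\mu)}$. By the Riesz
representation theorem there is $v\in L^2(\mu)$ such that
$\ell(\varphi)=\mu(\varphi'v)$ for all smooth $\varphi$.

The functions $\cos2\pi kx$ and $\sin2\pi kx$ have uniform norm $1$ and
H\"older norm $O(k)$, so by \eqref{e:ell} their images under $\ell$ are
$O(\log k)$ as $k\to\infty$. The Fourier coefficients of the finite measure
$v\mu$ are therefore $O(\log|k|/|k|)$. They are square-summable, so $v\mu$ is
absolutely continuous. On the other hand, \eqref{e:basic} shows that $\mu$ is
mixing. Distinct ergodic probability measures are mutually singular
\cite[Theorem 6.10]{Wal}, so $\mu$ is singular with respect to the Lebesgue
measure. Hence $v\mu=0$, and $\ell$ vanishes on smooth functions.

Let $\zeta_j$ be mollifications of $\zeta$. They converge uniformly to $\zeta$
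and are bounded in $\cX$, so $\ell(\zeta-\zeta_j)\to0$ by \eqref{e:ell} and
dominated convergence. Thus $\langle\zeta,\zeta\rangle_A=\ell(\zeta)=0$, which
contradicts $\zeta\notin\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rough}]
The derivative of $t\mapsto\mu_{A_t}$ in $\cX^*$ is
$\langle\cdot,A_t'\rangle_{A_t}$, which vanishes exactly when $A_t'\in\cC$. If
$(\mu_{A_t})$ is not constant then, $\cC$ being closed, there is an open
interval on which $A_t'\notin\cC$. The path is not constant on it, so it
avoids the Lebesgue measure on some open subinterval. By Proposition
\ref{p:speed}, the speed is infinite at every point of this subinterval. But a
bound $W_2(\mu_{A_s},\mu_{A_t})\le\int_s^tw$ with $w\in L^1$ would make it
finite at almost every point, by Lebesgue's differentiation theorem.
\end{proof}

\section{Equilibrium states}

By (H6), a probability measure is determined by its values on $\cX$. With (H2)
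it also implies that $T$ is Borel, so \eqref{e:basic} gives $\mu_A\in\cP_T$
for all $A$.

\begin{proof}[Proof of Theorem \ref{t:pressure}]
By definition $F_B(m)\le P(B)$, with equality exactly when $B$ minimizes
$A\mapsto P(A)-m(A)$. This function is convex by \eqref{e:hess}, and its
derivative at $B$ is $\mu_B-m$. So equality holds if and only if $m=\mu_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:constraints}]
Normalized potentials are non-positive, so \eqref{e:A} gives $P(A)\ge m(A)$
for all $m\in\cP_T$. If $\Rot(\Phi)$ contains the ball of radius
$\varepsilon$ about $0$, it follows that
\[f(a):=P(B+a\cdot\Phi)\ \ge\ \inf B+\sup_{m\in\cP_T}a\cdot\rv(m)
 \ \ge\ \inf B+\varepsilon|a|.\]
Hence $f$ attains its minimum. If $b\ne0$, then $b\cdot\rv$ is not constant on
$\cP_T$, so $b\cdot\Phi\notin\cC$. By Theorem \ref{t:metric}, $f$ is therefore
strictly convex. Its gradient $\rv(\mu_{B+a\cdot\Phi})$ thus vanishes at
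exactly one point $a$. On $\{\rv=0\}$ we have $F_B=F_{B+a\cdot\Phi}$, and
Theorem \ref{t:pressure} concludes the proof.
\end{proof}

\end{document}
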